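\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\toP}{\overset{\PP}{\longrightarrow}}
\newcommand{\hyp}[1]{\ensuremath{(\mathcal{A}_{#1})}}
\newcommand{\assume}[2]{\par\medskip\noindent\hyp{#1}\quad
  \begin{tabular}{|p{0.8\textwidth}}#2\end{tabular}\par\medskip}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]

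\begin{document}

\title{\textsc{Central limit theorems for particle filters with stratified and pivotal resampling}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Prompted by the need for error bars in sequential Monte Carlo, we study the particle filter with stratified resampling, the particles being left in the order in which they are produced. Douc, Capp\'e and Moulines suggested in 2005 that it satisfies a central limit theorem. This has been known only for the first resampling step, and for weights whose law has an absolutely continuous component. We prove it at every time and for every Feynman--Kac model, under the sole condition that the asymptotic variance for multinomial resampling be finite. The main step is the equidistribution modulo one of the cumulated weights, which Flenghi and Jourdain had conjectured beyond the first step. The limit theorem is functional in the label of the particle, and yields Student confidence intervals from a single run. Pivotal (SSP) resampling is treated under an additional non-degeneracy condition.

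\medskip
\noindent{\bf Mathematics Subject Classification:} Primary: 65C05, 65C35, 60F05, 60F17; secondary: 62M20.

\smallskip
\noindent{\bf Keywords:} Particle filter, stratified resampling, pivotal sampling, central limit theorem, equidistribution, batch means.

\section{Introduction}

This work starts from a practical question: how should one attach an error bar to the output of a particle filter? Since the bootstrap filter of Gordon, Salmond and Smith \cite{GSS}, these algorithms have become standard for hidden Markov models, Bayesian computation and rare event simulation (see \cite{DM}). They alternate a mutation step, where $N$ particles move independently, with a resampling step, where particles are copied or discarded according to their weights. Their Gaussian fluctuations are well understood for two classical schemes. Multinomial resampling is covered by the works of Del Moral and Guionnet \cite{DMG}, Chopin \cite{Chopin} and K\"unsch \cite{Kunsch}. Residual resampling is covered by \cite{Chopin,DoucMoulines}, under a condition that excludes integer weights.

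Some vocabulary will be useful. A scheme is {\it order-dependent} if relabelling the particles changes the law of the resampled population. The two schemes above are not. Kitagawa's {\it stratified} scheme \cite{Kitagawa} is: it lays the weights end to end on $[0,N)$, cuts this segment into $N$ unit {\it strata}, and draws one point in each. We call {\it phase} of a particle the position modulo one at which its interval begins. The {\it pivotal} scheme of Deville and Till\'e \cite{DT}, brought to filtering in \cite{GCW} under the name SSP, is order-dependent too, and is driven by the same phases.

Stratified resampling is widely used, and its conditional variance never exceeds the multinomial one. Douc, Capp\'e and Moulines \cite{DCM} showed that a central limit theorem would follow from the convergence of this conditional variance. They considered such a theorem likely, and identified the order of the particles as the obstacle. Gerber, Chopin and Whiteley \cite{GCW} later proved consistency, and analysed a different algorithm which sorts the particles along a Hilbert curve before each resampling (see also \cite{Webber,LWDL}). The perturbation theory of Del Moral and Gerber \cite{DMGerber} also applies to stratified resampling, through the conditional independence of the draws. The closest work to ours is that of Flenghi and Jourdain \cite{FJ,FJ2}. They prove the central limit theorem after one resampling of i.i.d.\ particles, for bounded test functions, and for weights that are bounded above and below and whose law has an absolutely continuous component. Their proof shows that the phases are asymptotically uniform. For the later steps they conjecture a similar convergence, and derive a variance formula conditionally on this conjecture.

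We prove here the central limit theorem at all times. The state spaces and the mutation kernels are arbitrary. The weights may vanish, be unbounded, or take finitely many values. The only requirement is that the multinomial asymptotic variance be finite. We also prove that the phases are equidistributed at all times: on average over the labels as soon as the weights are not constant, and at prescribed labels as soon as their law is non-lattice. Finally, the partial sums of the error along the labels converge to a Brownian motion, so that consecutive blocks of particles behave like independent filters. This gives confidence intervals from a single run. To our knowledge, the existing single-run variance estimators \cite{ChanLai,LW} have not been justified for order-dependent schemes.

One step of the method parallels the analysis of permutation tests under dependence by Albert, Bouret, Fromont and Reynaud-Bouret \cite{ABFR}. These authors need the law of a randomized statistic given the data, in a situation where no invariance is available. Following Hoeffding \cite{Hoeffding}, they take two independent copies of the randomization. They then hold both copies fixed and let the data supply the randomness. Our situation is similar, since the particles are no longer exchangeable after one resampling, and the role of the random permutation is played by a uniformly drawn label. The new difficulty is that every phase depends on all the particles through the normalization of the weights. We use this dependence as the source of equidistribution: exchanging a few particles with conditionally independent twins rotates the phases and leaves almost everything else unchanged. This exchange plays the role of the martingale argument of \cite{ABFR}. The extraction of fair coins on which it rests is classical in the theory of concentration functions \cite{Rogozin}.

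\smallskip
Section \ref{sec:model} describes the algorithm and builds the stationary sequences that appear in the limit.

Section \ref{sec:strat} contains the results on stratified resampling: equidistribution, the functional central limit theorem and confidence intervals.

Section \ref{sec:piv} carries them over to pivotal resampling.

Section \ref{sec:ex} computes the variance in a fully degenerate model, and Section \ref{sec:concl} concludes.

The proofs and a counterexample are gathered in the appendices.

\section{From the particle filter to a stationary sequence}\label{sec:model}

\subsection{The estimation problem}

Let $(E_t)_{t\ge0}$ be measurable spaces, $\eta_0$ a probability on $E_0$, $M_t$ a Markov kernel from $E_{t-1}$ to $E_t$, and $G_t:E_t\to[0,\infty)$ a measurable potential. The targets are defined by
\[
g_t=\frac{G_t}{\eta_t(G_t)},\qquad \hat\eta_t(f)=\eta_t(g_tf),\qquad \eta_{t+1}=\hat\eta_tM_{t+1},
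\]
which presupposes $0<\eta_t(G_t)<\infty$. In a hidden Markov model, $\eta_t$ is the predictive law, $\hat\eta_t$ is the filter, and $\sum_{s\le t}\log\eta_s(G_s)$ is the log-likelihood. By convention $E_{-1}$ is a single point and $M_0=\eta_0$.

\subsection{The filter with stratified resampling}

Given $\hat X_{t-1}^1,\dots,\hat X_{t-1}^N$, draw $X_t^i\sim M_t(\hat X_{t-1}^i,\cdot)$ independently, and set
\[
\eta_t^N=\frac1N\sum_{i=1}^N\delta_{X_t^i},\qquad w_t^i=\frac{g_t(X_t^i)}{\eta_t^N(g_t)},\qquad S_t^i=\sum_{j\le i}w_t^j .
\]
If $\eta_t^N(g_t)=0$, we put $w_t^i=1$ for all $i$. The phase of particle $i$ is the fractional part $\{S_t^{i-1}\}$. With fresh independent uniform variables $U_t^m$ on $[0,1)$, stratified resampling is defined by
\begin{equation}\label{eq:strat}
\hat X_t^m=Y_t^N(m-1+U_t^m),\qquad\text{where}\quad Y_t^N(u)=X_t^i\ \text{ for }S_t^{i-1}\le u<S_t^i .
\end{equation}
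We write $\F_t$ and $\hat\F_t$ for the histories of the algorithm just before and just after this step.

A time $t$ is {\it idle} if $G_t$ is $\eta_t$-a.s.\ constant, and {\it active} otherwise. At an idle time we take $G_t$ constant everywhere, so that $\hat X_t^i=X_t^i$. By Lemma \ref{lm:lln}, this changes the run up to a fixed time only on an event of vanishing probability.

\subsection{The limit sequences}

We define laws $\bP_t$ and $\hat\bP_t$ of stationary sequences $(\xi^i)_{i\ge1}$ in $E_t$, with marginals $\eta_t$ and $\hat\eta_t$. Expectation under $\bP_t$ is written $\bE_t$, and $\tau_j=\sum_{i\le j}g_t(\xi^i)$. Under $\bP_0$ the sequence is i.i.d.
\begin{itemize}
\item If $t$ is idle, $\hat\bP_t=\bP_t$.
\item If $t$ is active, draw $\xi$ from the law with density $g_t(\xi^1)$ with respect to $\bP_t$. Take independent uniform variables $U^0,U^1,\dots$ and, for $u\ge0$, put
\[
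Y_t(u)=\xi^j\quad\text{when}\quad \tau_{j-1}\le U^0\tau_1+u<\tau_j .
\]
Then $\hat\bP_t$ is the law of $(Y_t(m-1+U^m))_{m\ge1}$.
\item $\bP_{t+1}$ is obtained from $\hat\bP_t$ by moving the terms independently with $M_{t+1}$.
\end{itemize}
The process $Y_t$ is the usual suspension of $\xi$ under the roof function $g_t$. For $f\in L^2(\hat\eta_t)$, the {\it resampling variance} is $\sigma_t^2(f)=0$ if $t$ is idle, and otherwise
\begin{equation}\label{eq:sigma}
\sigma_t^2(f)=\frac12\int_0^1\!\!\int_0^1\E\Big[\big(f(Y_t(u))-f(Y_t(v))\big)^2\Big]du\,dv
=\Var_{\hat\eta_t}(f)-\Var\Big(\int_0^1f(Y_t(u))\,du\Big).
\end{equation}

\subsection{Non-degeneracy of the resampling variance}

\begin{prop}\label{prop:nondeg}
The above construction is well defined. At an active time $t$, the following hold.
\begin{itemize}
\item[(i)] The process $Y_t$ is stationary, with marginal $\hat\eta_t$.
\item[(ii)] If $\hat\eta_t(B)>0$ and $\hat\eta_t(B')>0$, then with positive probability $Y_t$ spends a positive time in each of $B$ and $B'$ during $[0,1]$.
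\item[(iii)] If $f\in L^2(\hat\eta_t)$ is not a.s.\ constant, then $0<\sigma_t^2(f)<\Var_{\hat\eta_t}(f)$.
\end{itemize}
\end{prop}

Thus an active resampling step always injects some randomness. This is why no assumption on the mutations will be needed.

\section{Stratified resampling}\label{sec:strat}

\subsection{Additional notation: windows and local limits}

Unless otherwise stated, limits are taken as $N\to\infty$, at fixed times.
\begin{itemize}
\item We put $e(x)=\exp(2\pi\mathrm ix)$ and $\T=\R/\Z$.
\item The window $(Z^i,\dots,Z^{i+r-1})$ is written $Z^{i:r}$. In sums, terms involving a label larger than $N$ are omitted.
\item An array $(Z^i)_{i\le N}$ has {\it local limit} $\bP$ if, for all $r\ge1$, $\alpha\in[0,1]$ and bounded measurable $H$,
\[
\frac1N\sum_{i\le\alpha N}H(Z^{i:r})\toP\alpha\int H(\xi^{1:r})\,d\bP .
\]
A local limit is necessarily stationary.
\item For $f\in L^1(\eta_t)$, the error process is
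\[
\G_t^N(f)(\alpha)=\frac1{\sqrt N}\sum_{i\le\alpha N}\big(f(X_t^i)-\eta_t(f)\big),\qquad 0\le\alpha\le1 .
\]
\end{itemize}

\subsection{Main assumption}

Given $f\in L^1(\eta_t)$, define $h_t=f-\eta_t(f)$ and, for $s=t-1,\dots,0$,
\[
\hat h_s=M_{s+1}h_{s+1},\qquad h_s=g_s\hat h_s .
\]
We set $\hat h_s=0$ on the $\hat\eta_s$-null set where the integral diverges. Note that $\eta_s(h_s)=\hat\eta_s(\hat h_s)=0$.

\assume{Mmt}{The sum $V_t^{\rm mult}(f)=\sum_{s=0}^t\eta_s(h_s^2)$ is finite.}

\noindent This sum is the asymptotic variance under multinomial resampling \cite{Chopin,DM}. We denote by $\cL_t$ the vector space of functions satisfying \hyp{Mmt}. It contains $L^2(\eta_t)$ when the potentials are bounded.

\subsection{Equidistribution of the phases}

\begin{thm}\label{thm:local}
For every $t$, the arrays $(X_t^i)_i$ and $(\hat X_t^i)_i$ have local limits $\bP_t$ and $\hat\bP_t$. If $t$ is active, then for all $r\ge1$, $\alpha\in[0,1]$ and bounded measurable $H$,
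\begin{equation}\label{eq:phase}
\frac1N\sum_{i\le\alpha N}H(X_t^{i:r})\,F(S_t^{i-1},w_t^{i:r})\toP
\alpha\int_0^1\bE_t\Big[H(\xi^{1:r})\,F\big(\phi,g_t(\xi^1),\dots,g_t(\xi^r)\big)\Big]d\phi .
\end{equation}
Here $F$ is any bounded measurable function on $\T\times[0,\infty)^r$ which, for each $w$, is continuous at $(\phi,w)$ for all but finitely many $\phi$.
\end{thm}

\emph{Comment.} Formula \eqref{eq:phase} describes the conditional law, given the particles, of the phase and the window seen from a uniformly drawn label. In the limit the phase is uniform and independent of the window, whatever the arithmetic of the weights.

\smallskip
The theorem rests on two propositions. The first deals with frozen labels, and applies to the scheme of Section \ref{sec:piv} as well. It uses the following property, which will be verified in the proofs.

\assume{Twin}{On an extension of the probability space there is an array $(\tilde X_t^i)_i$ such that the joint law of the pairs $(X_t^i,\tilde X_t^i)$, $i\le N$, is unchanged when the two members of any one pair are exchanged. Moreover, for some probability $Q$ on $E_t^2$, all measurable $C$ and all $\alpha\in[0,1]$,
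\[N^{-1}\#\{i\le\alpha N:(X_t^i,\tilde X_t^i)\in C\}\toP\alpha Q(C).\]}

\noindent Let $\cR(Q)$ be the set of $c\in\R$ such that $c\,(g_t(x)-g_t(x'))\in\Z$ for $Q$-almost all $(x,x')$. It is a closed subgroup of $\R$, hence countable unless it equals $\R$.

\begin{prop}\label{prop:frozen}
Suppose that $(X_t^i)_i$ has a local limit and satisfies \hyp{Twin}. Let $i_1,\dots,i_q$ be deterministic labels with $i_j/N\to\alpha_j$, where $0<\alpha_1<\dots<\alpha_q<1$. Let $k\in\Z^q$, and assume that for some $a\in\{0,\dots,q\}$,
\[
c=\sum_{j=1}^qk_j(\one_{j>a}-\alpha_j)\notin\cR(Q).
\]
Let $f\in L^1(\eta_t)$, let $\varphi$ be bounded and Lipschitz, and let $H_N$ be uniformly bounded measurable functions of those $X_t^i$ whose label is within a fixed distance of some $i_j$. Then
\[
\E\Big[H_N\,\varphi\big(\G_t^N(f)(1)\big)\,e\Big(\sum_{j}k_jS_t^{i_j}\Big)\Big]\longrightarrow0 .
\]
\end{prop}

The second proposition turns averages over labels into averages over strata.

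\begin{prop}\label{prop:strata}
Suppose that \eqref{eq:phase} holds at the active time $t$. Let $W$ be a random vector with a density on $[0,r]^r$, independent of everything else, and let $H$ be bounded and measurable. For integers $0\le m\le N-r$, put
\[
\Lambda^N(m)=\E\big[H\big(Y_t^N(m+W_1),\dots,Y_t^N(m+W_r)\big)\,\big|\,\F_t\big],
\]
and put $\Lambda^N(m)=0$ for larger $m$. Then, for all $\alpha\in[0,1]$,
\[
\frac1N\sum_{0\le m<\alpha N}\Lambda^N(m)\toP\alpha\,\E\big[H\big(Y_t(W_1),\dots,Y_t(W_r)\big)\big].
\]
\end{prop}

\subsection{The central limit theorem}

For $f\in\cL_t$, define
\begin{equation}\label{eq:V}
V_t(f)=V_t^{\rm mult}(f)-\sum_{s=0}^{t-1}\Big(\hat\eta_s(\hat h_s^2)-\sigma_s^2(\hat h_s)\Big).
\end{equation}

\begin{thm}\label{thm:clt}
Let $f_s\in\cL_s$ for $0\le s\le t$. The process $(\G_0^N(f_0),\dots,\G_t^N(f_t))$ converges in law, for the Skorohod topology, to a centered Brownian motion in $\R^{t+1}$ whose coordinates have variances $V_s(f_s)$ at $\alpha=1$. In particular, for every $f\in\cL_t$,
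\begin{equation}\label{eq:clt}
\sqrt N\big(\eta_t^N(f)-\eta_t(f)\big)\Longrightarrow\mathcal N\big(0,V_t(f)\big).
\end{equation}
If $f$ and the potentials are bounded, the first two moments converge in \eqref{eq:clt} as well.
\end{thm}

\emph{Comments.} {\it (i)} The covariances can be read from the decomposition \eqref{eq:decomp} below.

{\it (ii)} The resampled population is covered by taking $M_{t+1}$ equal to the identity. Resampling at a deterministic subset of times is covered by taking pieces of paths as states.

{\it (iii)} The theorem of \cite{FJ} is \eqref{eq:clt} for $t=1$ and $M_1$ the identity, under the assumptions recalled in the introduction. In contrast with residual resampling, integer weights need not be excluded.

\begin{coro}\label{coro:strict}
Let $f\in\cL_t$. If $f$ is not $\eta_t$-a.s.\ constant, then $V_t(f)>0$. If $t\ge1$ and $M_tf$ is not $\hat\eta_{t-1}$-a.s.\ constant, then $V_t(f)<V_t^{\rm mult}(f)$.
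\end{coro}

The next corollary extends to all times the convergence in law obtained in \cite{FJ,FJ2} for $t=0$. A law on $\R$ is {\it non-lattice} if it is not carried by an arithmetic progression. This is weaker than having an absolutely continuous component.

\begin{coro}\label{coro:fixed}
Suppose that the law of $G_t$ under $\eta_t$ is non-lattice. Let $f\in\cL_t$, and let $i_1,\dots,i_q$ be as in Proposition \ref{prop:frozen}. Then
\[
\Big(\sqrt N\big(\eta_t^N(f)-\eta_t(f)\big),\{S_t^{i_1}\},\dots,\{S_t^{i_q}\}\Big)\Longrightarrow\mathcal N\big(0,V_t(f)\big)\otimes\mathcal U[0,1]^{\otimes q}.
\]
\end{coro}

This statement can fail for lattice weights (Appendix \ref{app:counter}), although \eqref{eq:phase} and \eqref{eq:clt} remain true.

\subsection{Confidence intervals from a single run}

We consider three estimators $\vartheta^N$ of a target $\vartheta$. Each comes with scores $d^1,\dots,d^N$ computed from the run.
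\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
$\vartheta$ & $\vartheta^N$ & $d^i$ & condition\\\hline
$\eta_t(f)$ & $\eta_t^N(f)$ & $f(X_t^i)-\vartheta^N$ & $f\in\cL_t$\\
$\hat\eta_t(f)$ & $N^{-1}\sum_iw_t^if(X_t^i)$ & $w_t^i\,(f(X_t^i)-\vartheta^N)$ & $g_t(f-\vartheta)\in\cL_t$\\
$\sum_{s\le t}\log\eta_s(G_s)$ & $\sum_{s\le t}\log\eta_s^N(G_s)$ & $\sum_{s\le t}(w_s^i-1)$ & $g_s\in\cL_s$ for $s\le t$
\end{tabular}
\end{center}
Fix a number of blocks $b\ge2$, and put
\[
\hat V_b=\frac{b}{(b-1)N}\sum_{j=1}^b\Bigg(\sum_{(j-1)N/b<i\le jN/b}d^i\Bigg)^2 .
\]

\begin{coro}\label{coro:ci}
In each of the three cases, $\sqrt N(\vartheta^N-\vartheta)$ converges in law to a centered Gaussian variable. If its variance is positive, then $\sqrt N(\vartheta^N-\vartheta)/\hat V_b^{1/2}$ converges in law to Student's distribution with $b-1$ degrees of freedom.
\end{coro}

\emph{Comment.} This is the method of batch means (see \cite{GI}), applied along the labels rather than along time. No genealogy has to be stored.

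\section{Pivotal resampling}\label{sec:piv}

\subsection{The scheme and its known properties}

Pivotal resampling rounds the weights one at a time. Its state is a vector $z$, initially equal to $(w_t^i)_i$. After step $i-1$, the coordinates $z^1,\dots,z^{i-1}$ have their final integer values, except for one {\it pending} coordinate $z^p=\lfloor w_t^p\rfloor+\phi$, where $\phi=\{S_t^{i-1}\}$. At the start, the pending coordinate is a dummy one with $\phi=0$. With $u=\{w_t^i\}$, step $i$ adds $\Delta$ to $z^i$ and subtracts $\Delta$ from $z^p$, where
\begin{itemize}
\item if $\phi+u<1$, then $\Delta=\phi$ with probability $\lambda=u/(\phi+u)$, and $\Delta=-u$ otherwise (with $0/0=0$);
\item if $\phi+u\ge1$, then $\Delta=\phi-1$ with probability $\lambda=(1-u)/(2-\phi-u)$, and $\Delta=1-u$ otherwise.
\end{itemize}
The outcome of probability $\lambda$ is called a {\it switch}: $z^p$ becomes final and $i$ becomes pending. In the other outcome, $z^i$ becomes final. Given $\F_t$, the switch indicators are independent, and $\Delta$ is centered with variance
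\[
v=\min\big(\phi u,(1-\phi)(1-u)\big)\le\lambda .
\]
Particle $i$ receives $n^i$ copies, where $n^i$ is the final value of $z^i$. The copies are listed in the order of their parents.

Consistency of the resulting filter is proved in \cite{GCW}. Asymptotic normality for one pivotal sample from a finite population is studied in \cite{CLG}. We know of no central limit theorem for the filter.

\subsection{Asymptotic properties of the pivotal filter}

Integer weights are rounded without any randomness, so Proposition \ref{prop:nondeg} has no general analogue. We ask the mutations to supply the twins.

\assume{Mut}{For every $t$, the law $Q_t=\int\hat\eta_{t-1}(dy)\,M_t(y,\cdot)\otimes M_t(y,\cdot)$ of two siblings charges the set $\{(x,x'):G_t(x)\ne G_t(x')\}$.}

\begin{thm}\label{thm:piv}
Under pivotal resampling and \hyp{Mut}, the arrays $(X_t^i)_i$ and $(\hat X_t^i)_i$ have local limits, still denoted by $\bP_t$ and $\hat\bP_t$, and \eqref{eq:phase} holds for every $t$. Theorem \ref{thm:clt} and Corollary \ref{coro:ci} hold with
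\begin{equation}\label{eq:sigmapiv}
\sigma_t^2(f)=\sum_{d\ge1}\int_0^1\bE_t\Big[\lambda_1\,v_{d+1}\,\big(f(\xi^1)-f(\xi^{d+1})\big)^2\prod_{l=2}^d(1-\lambda_l)\Big]d\phi ,
\end{equation}
where $\lambda_l$ and $v_l$ are computed from the phase $\{\phi+\tau_{l-1}\}$ and the weight $g_t(\xi^l)$.
\end{thm}

\section{An exactly solvable example}\label{sec:ex}

We return to stratified resampling, with two-valued weights and no mutation. Let $M_t$ be the identity for $t\ge1$, and $G_t=\one_{A_t}$ with $A_0\supset A_1\supset\cdots$. Put $P_t=\eta_0(A_t)$ and $P_{-1}=1$, and suppose that $0<P_t<P_{t-1}/2$. Let $f$ be bounded.

With probability tending to one, all nonzero weights up to time $t$ exceed $2$. Each initial particle in $A_t$ then has descendants at time $t$, and each stratum meets at most two intervals. A boundary at phase $\phi$ between consecutive survivors $x$ and $x'$ contributes $\phi(1-\phi)(f(x)-f(x'))^2$ to $\sum_m\Var(f(\hat X_t^m)\,|\,\F_t)$.

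At most $N/D$ gaps between survivors exceed $D$ labels, so \eqref{eq:phase} allows us to replace $\phi(1-\phi)$ by $1/6$. The sum of the $(f(x)-f(x'))^2$ is the same as over consecutive initial particles in $A_t$, namely $2NP_t\Var_{\hat\eta_t}(f)+o_\PP(N)$. By Proposition \ref{prop:strata}, it follows that $\sigma_t^2(f)=P_t\Var_{\hat\eta_t}(f)/3$. Since $\hat h_s=(P_s/P_{t-1})\one_{A_{t-1}}h_t$ almost everywhere, we obtain for $t\ge1$
\[
V_t(f)=\frac{\Var_{\eta_t}(f)}{P_{t-1}}\Big(1+\frac13\sum_{s<t}P_s^2\Big),\qquad
V_t^{\rm mult}(f)=\frac{\Var_{\eta_t}(f)}{P_{t-1}}\Big(1+\sum_{s<t}P_s\Big).
\]
When $P_t=P_{t-1}/3$, the limiting weights are $0$ and $3$. Substituting them in \eqref{eq:strat} would make all phases zero and the resampling deterministic. The term $\frac13\sum P_s^2$ is then entirely due to the fluctuation of the normalizing sum.

\section{Conclusion}\label{sec:concl}

The filter with stratified resampling is asymptotically normal whenever the multinomial variance is finite. Its variance is explicit, and smaller than the multinomial one except in trivial cases. The order of the particles, which was the obstacle to the proof, also provides confidence intervals at almost no cost.

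Several questions are not answered here. Our results hold at fixed times and come with no rate of convergence. In particular, the intervals of Corollary \ref{coro:ci} are not claimed to be valid uniformly in $t$. We do not know whether \hyp{Mut} can be removed from Theorem \ref{thm:piv}. Finally, our proof of normality uses the many independent draws made during resampling, so it does not apply to systematic resampling, which makes only one.

\appendix
\section{Complete proofs}

\subsection{Two preliminary results}

The first result is classical. We include its proof because the potentials are only integrable.

\begin{lm}\label{lm:lln}
The following hold for both schemes.
\begin{itemize}
\item[(i)] $\eta_t^N(f)\toP\eta_t(f)$ for $f\in L^1(\eta_t)$, and with probability tending to one no $X_t^i$ lies in a given $\eta_t$-null set. The same holds for the $\hat X_t^i$, their empirical measure $\hat\eta_t^N$, and $\hat\eta_t$.
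\item[(ii)] If $(X_t^i)_i$ has a local limit, then $\max_i|S_t^i-i|/N\toP0$.
\end{itemize}
\end{lm}

\begin{proof}
Put $\gamma_t^N=\prod_{s<t}\eta_s^N(g_s)$. Given $\F_t$, particle $i$ has $w_t^i$ copies on average. Hence, by induction, for $f\ge0$,
\begin{equation}\label{eq:unbiased}
\E[\gamma_t^N\eta_t^N(f)]=\eta_t(f),\qquad \E[\gamma_{t+1}^N\hat\eta_t^N(f)]=\hat\eta_t(f).
\end{equation}
We prove (i) along the steps of the algorithm. For bounded $f$, each step adds a conditionally centered error of variance $O(1/N)$. The conditional mean is $\hat\eta_{t-1}^N(M_tf)$ or $\eta_t^N(g_tf)/\eta_t^N(g_t)$, and it converges by the induction hypothesis. This hypothesis also shows that the relevant factor $\gamma^N$ in \eqref{eq:unbiased} tends to $1$. Markov's inequality and \eqref{eq:unbiased}, applied to $|f|\one_{|f|>A}$, then extend the convergence to integrable $f$. Applied to the indicator of a null set, \eqref{eq:unbiased} gives the remaining assertion.

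For (ii), the marginal of the local limit is $\eta_t$ by (i). Apply the local limit to $g_t\wedge A$ and (i) to $(g_t-A)_+$, and let $A\to\infty$. This gives $S_t^{\lfloor\alpha N\rfloor}/N\toP\alpha$ for each $\alpha$. The convergence is uniform by monotonicity.
\end{proof}

The second is the martingale invariance principle (see \cite{Helland}).

\begin{thm}\label{thm:mart}
For each $N$, let $(\Delta_{N,i})_{1\le i\le N}$ be martingale differences for a filtration $(\mathcal H_{N,i})_{0\le i\le N}$, with $|\Delta_{N,i}|\le C/\sqrt N$. Suppose that $\sum_{i\le\alpha N}\E[\Delta_{N,i}^2\,|\,\mathcal H_{N,i-1}]\toP\alpha\sigma^2$ for every $\alpha\in[0,1]$. Then $\alpha\mapsto\sum_{i\le\alpha N}\Delta_{N,i}$ converges in law to a Brownian motion with variance $\sigma^2$.
\end{thm}

The hypotheses are preserved by conditioning on events of $\mathcal H_{N,0}$ whose probabilities are bounded below. The process is therefore asymptotically independent of $\mathcal H_{N,0}$: the conditional expectation of any bounded continuous functional of it converges in $L^1$ to the Brownian expectation.

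\subsection{Proof of Proposition \ref{prop:nondeg}}

Suppose that $\bP_t$ is stationary with marginal $\eta_t$, and that $t$ is active. By Poincar\'e's recurrence theorem, $\tau_j\to\infty$ almost surely on the event that some $\tau_j$ is positive. So $Y_t$ is well defined. Let $y(u)=\xi^j$ for $\tau_{j-1}\le u<\tau_j$. For a bounded measurable functional $\Psi$ and any $n$, stationarity gives
\begin{equation}\label{eq:palm}
\E[\Psi(Y_t)]=\bE_t\int_0^{\tau_1}\Psi(y(u+\cdot))\,du=\frac1n\bE_t\int_0^{\tau_n}\Psi(y(u+\cdot))\,du .
\end{equation}
Shifting $Y_t$ by $a>0$ changes the right-hand side by at most $2a\|\Psi\|_\infty/n$. Hence $Y_t$ is stationary, and $Y_t(0)=\xi^1$ has law $\hat\eta_t$. It follows that $\hat\bP_t$ and $\bP_{t+1}$ are stationary with the announced marginals. This proves (i) by induction.

Say that a stationary law {\it has runs} if it charges $\{\xi^{1:2r}\in B^r\times B'^r\}$ for all $r$ and all sets $B,B'$ charged by its marginal. The law $\bP_0$ has runs. Idle steps preserve this property. So do mutations, as one sees by placing the parents in $\{M_{t+1}(\cdot,B)>0\}$ and $\{M_{t+1}(\cdot,B')>0\}$.

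Now let $t$ be active, let $\bP_t$ have runs, and let $B,B'$ be charged by $\hat\eta_t$. Shrinking them, we may assume that $g_t\ge\varepsilon>0$ on both. Choose $n$ with $(n-1)\varepsilon\ge r+1$. The event $\{\xi^{1:2n}\in B^n\times B'^n\}$ has positive probability under the tilted law. On it, $\zeta=\tau_n-U^0\tau_1$ is at least $r+1$ and is a.s.\ not an integer, and
\[
Y_t\in B\ \text{ on }[0,\zeta),\qquad Y_t\in B'\ \text{ on }[\zeta,\zeta+r+1).
\]
The sampled sequence then contains $r$ terms in $B$ immediately followed by $r$ terms in $B'$. Also, $Y_t$ spends a positive time in both sets during $[\lfloor\zeta\rfloor,\lfloor\zeta\rfloor+1]$. By stationarity, $\hat\bP_t$ has runs and (ii) holds.

For (iii), take $B=\{f>\hat\eta_t(f)\}$ and $B'=\{f<\hat\eta_t(f)\}$. The first expression in \eqref{eq:sigma} is positive by (ii). On the above event $Y_t$ stays in $B$ during $[0,1]$. So $\int_0^1f(Y_t(u))du$ exceeds its mean with positive probability, and its variance is positive.

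\subsection{Proof of Theorem \ref{thm:local}}

We argue by induction on $t$. At each time we obtain the local limit of the mutated particles and construct their twins. Two frozen labels then give the equidistribution of the phases, from which the local limit of the resampled particles follows.

\paragraph{First step: mutation.} Given $\hat\F_{t-1}$, the variables $H(X_t^{i:r})$ attached to disjoint windows are independent, with means $(M_t^{\otimes r}H)(\hat X_{t-1}^{i:r})$. Their normalized sum has conditional variance $O(1/N)$. The local limit of $(\hat X_{t-1}^i)_i$, which is trivial for $t=0$, thus shows that $(X_t^i)_i$ has local limit $\bP_t$. If $t$ is idle, nothing else is needed. We assume from now on that $t$ is active.

\paragraph{Second step: construction of the twins.} If no earlier time is active, the $X_t^i$ are i.i.d.\ with law $\eta_t$. An independent copy then gives \hyp{Twin} with $Q=\eta_t\otimes\eta_t$.

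Otherwise, let $s<t$ be the last active time and let $K=M_{s+1}\cdots M_t$, so that $\hat\eta_sK=\eta_t$. Given $\F_s$, the $X_t^i$ are independent with laws $\int_{i-1}^iK(Y_s^N(u),\cdot)\,du$. Let $(\tilde X_t^i)_i$ be obtained by running the algorithm again from $\F_s$ with fresh randomness. Given $\F_s$, the pairs are independent and each consists of two i.i.d.\ variables, so exchanges preserve the law. Apply Proposition \ref{prop:strata} at time $s$, with $W$ uniform on $[0,1]^2$ and $H=K^{\otimes2}\one_C$. Together with Chebyshev's inequality, it gives \hyp{Twin} with
\[
Q=\int_0^1\!\!\int_0^1\E\big[K(Y_s(u),\cdot)\otimes K(Y_s(v),\cdot)\big]du\,dv .
\]

In both cases, $Q(B\times B')>0$ whenever $\eta_t$ charges $B$ and $B'$. In the second case this is Proposition \ref{prop:nondeg}(ii), applied to $\{K(\cdot,B)>0\}$ and $\{K(\cdot,B')>0\}$. If $e(cg_t)$ is not $\eta_t$-a.s.\ constant, we can choose such sets $B,B'$ on which it takes disjoint sets of values. Therefore
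\begin{equation}\label{eq:R}
\cR(Q)\subset\{c\in\R:\ e(cg_t)\text{ is $\eta_t$-a.s.\ constant}\}.
\end{equation}
As $g_t$ is not a.s.\ constant, $\cR(Q)\ne\R$. Hence $\cR(Q)$ is countable.

\paragraph{Third step: two independent labels.} Fix an integer $k\ne0$. For $u\in(0,1)$ and $i=\lfloor uN\rfloor+1$, put $\chi_N(u)=e(kS_t^{i-1})H(X_t^{i:r})$, or $0$ if the window is out of range. Then
\[
\E\Big|\int_0^\alpha\chi_N(u)\,du\Big|^2=2\operatorname{Re}\iint_{0<u<u'<\alpha}\E\big[\chi_N(u)\overline{\chi_N(u')}\big]du\,du' .
\]
For fixed $u<u'$, use Proposition \ref{prop:frozen} with $q=2$, $(k_1,k_2)=(k,-k)$, $a=2$ and $\varphi=1$. Here $c=k(u'-u)$, which lies outside $\cR(Q)$ for almost every $(u,u')$. By dominated convergence, the right-hand side tends to $0$. Thus
\begin{equation}\label{eq:weyl}
\frac1N\sum_{i\le\alpha N}e(kS_t^{i-1})H(X_t^{i:r})\toP0\qquad(k\neq0).
\end{equation}

Let $F(\phi,w)=e(k\phi)F_0(w)$, with $F_0$ continuous and compactly supported in $[0,\infty)^r$. Since $\eta_t^N(g_t)\toP1$, replacing $w_t^i$ by $g_t(X_t^i)$ in $F_0$ causes a uniform error $o_\PP(1)$. So \eqref{eq:phase} holds for this $F$, by \eqref{eq:weyl} if $k\ne0$ and by the first step if $k=0$.

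We may assume $H\ge0$. Both sides of \eqref{eq:phase} are then integrals of $F$ against finite measures on $\T\times[0,\infty)^r$, and the total masses converge by the first step. A countable family of the above functions $F$ determines vague convergence. Hence every subsequence has a further subsequence along which the measures converge weakly, almost surely. The functions $F$ in the statement are almost everywhere continuous for the limit measure, so \eqref{eq:phase} follows.

\paragraph{Fourth step: resampling.} Given $\F_t$, the variables $H(\hat X_t^{m+1},\dots,\hat X_t^{m+r})$ attached to disjoint windows are independent. Their means are the $\Lambda^N(m)$ of Proposition \ref{prop:strata}, with independent $W_l$ uniform on $[l-1,l]$. That proposition and Chebyshev's inequality show that $(\hat X_t^i)_i$ has local limit $\hat\bP_t$. This closes the induction.

\subsection{Proof of Proposition \ref{prop:frozen}}

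We drop the index $t$. With $\alpha_0=0$ and $\alpha_{q+1}=1$, choose $\alpha_a<\beta<\beta'<\alpha_{a+1}$. For $\kappa\in(0,1)$, let $C_\kappa$ be the symmetric set of pairs $(x,x')$ such that
\[
\big|\cos\big(\pi c\,(g(x)-g(x'))\big)\big|\le1-\kappa,\qquad |g(x)-g(x')|+|f(x)-f(x')|\le1/\kappa .
\]
Since $c\notin\cR(Q)$, we can fix $\kappa$ with $Q(C_\kappa)>0$. Fix also an integer $L$. Let $\Omega_N$ be the event that at least $L$ labels $i\in(\beta N,\beta'N]$ satisfy $(X^i,\tilde X^i)\in C_\kappa$. By \hyp{Twin}, $\PP(\Omega_N)\to1$. On $\Omega_N$, call $m_1<\dots<m_L$ the first $L$ such labels.

Let $\epsilon_1,\dots,\epsilon_L$ be independent fair coins with values in $\{0,1\}$, independent of everything else. On $\Omega_N$, let $X^*$ be the array obtained from $X$ by putting $\tilde X^{m_l}$ in place of $X^{m_l}$ whenever $\epsilon_l=1$. Off $\Omega_N$, let $X^*=X$. Exchanges within pairs affect neither $\Omega_N$ nor the labels $m_l$, and exchanges at deterministic labels preserve the joint law. Summing over the possible values of $(m_l,\epsilon_l)_l$, we see that $X^*$ has the same law as $X$.

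On $\Omega_N$, put
\[
\delta_l=g(\tilde X^{m_l})-g(X^{m_l}),\qquad \delta=\sum_{l\le L}\epsilon_l\delta_l,\qquad T^i=\sum_{j\le i}g(X^j),
\]
so that $|\delta|\le L/\kappa$. For large $N$, all the $m_l$ lie below $i_j$ if $j>a$, and above $i_j$ otherwise. When $T^N>L/\kappa$, the cumulated weights of $X^*$ at the frozen labels are therefore
\[
N\,\frac{T^{i_j}+\delta\one_{j>a}}{T^N+\delta}
=S^{i_j}+\frac{N\delta}{T^N+\delta}\Big(\one_{j>a}-\frac{S^{i_j}}N\Big)
=S^{i_j}+\delta\,(\one_{j>a}-\alpha_j)+o_\PP(1),
\]
by Lemma \ref{lm:lln}. Passing from $X$ to $X^*$ leaves $H_N$ unchanged for large $N$, and changes $\G^N(f)(1)$ by at most $L/(\kappa\sqrt N)$.

Write $\Xi(X)$ for the variable whose expectation is to be bounded, and let $C$ bound $|\Xi|$ uniformly in $N$. We have shown that
\[
\E[\Xi(X)]=\E[\Xi(X^*)]=\E\big[\Xi(X)\,e(c\delta)\one_{\Omega_N}\big]+o(1).
\]
The average of $e(c\delta)$ over the coins has modulus $\prod_l|\cos(\pi c\delta_l)|\le(1-\kappa)^L$. Hence $\limsup_N|\E[\Xi(X)]|\le C(1-\kappa)^L$. Letting $L\to\infty$ ends the proof.

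\subsection{Proof of Proposition \ref{prop:strata}}

We may assume $0\le H\le1$. It suffices to prove the lower bound in probability, since applying it to $1-H$ gives the upper bound.

Fix an integer $D$. For $\mathbf j\in\{1,\dots,D\}^r$ and $w\in[0,\infty)^D$ with partial sums $s_j$, put
\[
F_{\mathbf j}(\phi,w)=\sum_{u\in(\Z-\phi)\cap[0,\,w_1\wedge D)}\PP\big(s_{j_l-1}\le u+W_l<s_{j_l}\text{ for all }l\le r\big).
\]
This function is bounded by $D$. Since $W$ has a density, it is continuous except where $\phi$ or $\phi+(w_1\wedge D)$ is an integer.

Each integer $m\in[0,N)$ can be written $S_t^{i-1}+u$ with $0\le u<w_t^i$ for exactly one $i$. Splitting according to the intervals that contain the points $m+W_l$, we get
\[
\sum_{0\le m<S_t^{\lfloor\alpha N\rfloor}}\Lambda^N(m)\ \ge\ \sum_{\mathbf j}\sum_{i\le\alpha N}H\big(X_t^{i-1+j_1},\dots,X_t^{i-1+j_r}\big)\,F_{\mathbf j}(S_t^{i-1},w_t^{i:D})-r .
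\]
By Lemma \ref{lm:lln}(ii), the upper limit on the left is $\alpha N+o_\PP(N)$. By \eqref{eq:phase}, the right-hand side divided by $N$ converges in probability to
\[
\alpha\,\bE_t\int_0^{\tau_1\wedge D}\E_W\Big[H\big(y(u+W_1),\dots,y(u+W_r)\big)\one_{u+\max_lW_l<\tau_D}\Big]du ,
\]
where $\E_W$ integrates over $W$ only. As $D\to\infty$, this increases to $\alpha\E[H(Y_t(W_1),\dots,Y_t(W_r))]$ by \eqref{eq:palm}.

\subsection{Proof of Theorem \ref{thm:clt}}

\paragraph{First step: the local errors.} For $h\in L^2(\eta_s)$ and $\hat h\in L^2(\hat\eta_s)$, put
\begin{align*}
\mathsf M_s^N(h)(\alpha)&=\frac1{\sqrt N}\sum_{i\le\alpha N}\big(h(X_s^i)-M_sh(\hat X_{s-1}^i)\big),\\
\mathsf R_s^N(\hat h)(\alpha)&=\frac1{\sqrt N}\sum_{m\le\alpha N}\Big(\hat h(\hat X_s^m)-\int_{m-1}^m\hat h(Y_s^N(u))\,du\Big).
\end{align*}
By Lemma \ref{lm:lln}(i), these are well defined with probability tending to one. Their summands are independent and centered given $\hat\F_{s-1}$ and $\F_s$ respectively.

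Suppose first that $h$ and $\hat h$ are bounded. By Theorem \ref{thm:local}, the conditional variance of $\mathsf M_s^N(h)(\alpha)$ converges in probability to $\alpha\rho_s^2(h)$, where
\[
\rho_s^2(h)=\eta_s(h^2)-\hat\eta_{s-1}\big((M_sh)^2\big).
\]
That of $\mathsf R_s^N(\hat h)(\alpha)$ converges to $\alpha\sigma_s^2(\hat h)$. This is trivial if $s$ is idle. Otherwise it is Proposition \ref{prop:strata} with $W$ uniform on $[0,1]^2$ and $H(x,x')=\frac12(\hat h(x)-\hat h(x'))^2$.

Take one test function for each process in the list $\mathsf M_0^N,\mathsf R_0^N,\mathsf M_1^N,\dots,\mathsf M_t^N$. Each process is measurable for the initial $\sigma$-field of the next. By Theorem \ref{thm:mart} and the remark after it, they converge jointly to independent Brownian motions with variances $\rho_s^2$ and $\sigma_s^2$.

For square integrable functions, Doob's inequality and Lemma \ref{lm:lln} give
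\begin{align*}
\E\big[\sup_\alpha\mathsf M_s^N(h)(\alpha)^2\,\big|\,\hat\F_{s-1}\big]&\le4\hat\eta_{s-1}^N\big(M_s(h^2)\big)\toP4\eta_s(h^2),\\
\E\big[\sup_\alpha\mathsf R_s^N(\hat h)(\alpha)^2\,\big|\,\F_s\big]&\le\frac4N\sum_iw_s^i\,\hat h(X_s^i)^2\toP4\hat\eta_s(\hat h^2).
\end{align*}
The processes are linear in the test function, and $\rho_s$, $\sigma_s$ are seminorms dominated by the $L^2$ norms. The joint convergence therefore extends to $L^2$ by truncation.

\paragraph{Second step: decomposition of the error.} We claim that for $f\in\cL_t$, uniformly in $\alpha$,
\begin{equation}\label{eq:decomp}
\G_t^N(f)=\sum_{s=0}^t\mathsf M_s^N(h_s)+\sum_{s=0}^{t-1}\mathsf R_s^N(\hat h_s)+o_\PP(1).
\end{equation}
Note that $\hat h_s\in L^2(\hat\eta_s)$ by Jensen's inequality. For $t=0$ the claim is an identity. For $t\ge1$ and $s=t-1$,
\[
\G_t^N(f)(\alpha)=\mathsf M_t^N(h_t)(\alpha)+\mathsf R_s^N(\hat h_s)(\alpha)+I(\lfloor\alpha N\rfloor),\qquad I(x)=\frac1{\sqrt N}\int_0^x\hat h_s(Y_s^N(u))\,du .
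\]
The function $I$ is affine on each $[S_s^{i-1},S_s^i]$. When $\eta_s^N(g_s)>0$,
\[
I(S_s^i)=\G_s^N(h_s)(i/N)\big/\eta_s^N(g_s).
\]
Now $h_s\in\cL_s$, and its associated functions are again $h_s,\dots,h_0$. By the induction hypothesis and the first step, $\G_s^N(h_s)$ converges in law to a continuous process. It is thus asymptotically equicontinuous and bounded in probability. If $S_s^{i-1}\le\lfloor\alpha N\rfloor\le S_s^i$, then $i/N-\alpha=o_\PP(1)$ uniformly, by Lemma \ref{lm:lln}(ii). Hence $I(\lfloor\alpha N\rfloor)=\G_s^N(h_s)(\alpha)+o_\PP(1)$ uniformly in $\alpha$, and \eqref{eq:decomp} follows.

By \eqref{eq:decomp} and linearity, every linear combination of the $\G_s^N(f_s)$ converges to a centered Brownian motion. The same argument applies to the vector itself: the multivariate Lindeberg theorem gives the finite-dimensional limits of the local errors, their conditional covariances converging by polarization, and tightness holds coordinatewise. The variance of the limit of $\G_t^N(f)(1)$ is
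\begin{equation}\label{eq:Vsum}
\sum_{s=0}^t\rho_s^2(h_s)+\sum_{s=0}^{t-1}\sigma_s^2(\hat h_s),
\end{equation}
which equals \eqref{eq:V}.

\paragraph{Third step: convergence of moments.} Let $f$ and the potentials be bounded. Put $\bar f=f-\hat\eta_t(f)$ and $\varpi=N^{-1}\sum_iw_t^i\bar f(X_t^i)$. Even when all the potentials of the particles vanish,
\[
\varpi=\eta_t^N(g_t\bar f)+\varpi\big(1-\eta_t^N(g_t)\big),\qquad |\varpi|\le2\|f\|_\infty .
\]
By Azuma's inequality, the local errors of bounded functions at $\alpha=1$ are bounded in $L^4$. By induction on $t$, so is $\sqrt N(\eta_t^N(f)-\eta_t(f))$. Its square is thus uniformly integrable.

\subsection{Proof of Corollary \ref{coro:strict}}

Each term of the sum in \eqref{eq:V} is nonnegative. The term $s=t-1$ is positive when $M_tf$ is not a.s.\ constant, by Proposition \ref{prop:nondeg}(iii) if $t-1$ is active, and trivially otherwise.

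Suppose now that $f$ is not a.s.\ constant and that \eqref{eq:Vsum} vanishes. For $t=0$ this is impossible. For $t\ge1$, the equality $\rho_t(h_t)=0$ shows that the centered function $\hat h_{t-1}$ is not a.s.\ zero. Since $\sigma_{t-1}(\hat h_{t-1})=0$, time $t-1$ is idle, and $h_{t-1}=\hat h_{t-1}$. Repeating the argument down to time $0$ gives a contradiction.

\subsection{Proof of Corollary \ref{coro:fixed}}

By \eqref{eq:R}, $\cR(Q)=\{0\}$. The values of $c$ in Proposition \ref{prop:frozen} for $a=j-1$ and $a=j$ differ by $k_j$. So if $k\ne0$, some choice of $a$ gives $c\neq0$, and
\[
\E\Big[\varphi\big(\G_t^N(f)(1)\big)\,e\Big(\sum_jk_jS_t^{i_j}\Big)\Big]\longrightarrow0 .
\]
The case $k=0$ is \eqref{eq:clt}. These limits characterize the announced convergence on $\R\times\T^q$. The fractional part is almost everywhere continuous, and the result follows.

\subsection{Proof of Corollary \ref{coro:ci}}

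In the three cases, let $\G^N$ be respectively $\G_t^N(f)$, $\G_t^N(g_t(f-\vartheta))$ and $\sum_{s\le t}\G_s^N(g_s)$. By Theorem \ref{thm:clt}, $\G^N$ converges to a Brownian motion with some variance $V$. We have
\[
\sqrt N(\vartheta^N-\vartheta)=\G^N(1)+o_\PP(1),\qquad \frac1{\sqrt N}\sum_{i\le\alpha N}d^i=\G^N(\alpha)-\alpha\G^N(1)+o_\PP(1).
\]
This is immediate in the first case. In the second, the two left-hand sides are $\G^N(1)$ and $\G^N(\alpha)-N^{-1}S_t^{\lfloor\alpha N\rfloor}\G^N(1)$, both divided by $\eta_t^N(g_t)$. In the third, expand the logarithm at $1$ and use $w_s^i-1=(g_s(X_s^i)-\eta_s^N(g_s))/\eta_s^N(g_s)$.

The increments of $\G^N$ over the $b$ blocks converge to i.i.d.\ $\mathcal N(0,V/b)$ variables. When $V>0$, the ratio in the statement converges to their Student statistic.

\subsection{Proof of Theorem \ref{thm:piv}}

\paragraph{First step: the phases.} We follow the induction of Theorem \ref{thm:local}, whose first step is unchanged. The twins are now obtained by repeating the mutation, given $\hat\F_{t-1}$. The local limit of $(\hat X_{t-1}^i)_i$ gives \hyp{Twin} with $Q=Q_t$, and $\cR(Q_t)$ is countable by \hyp{Mut}. The third step of that proof then gives \eqref{eq:phase}. From here on we drop the index $t$ from the particles and weights.

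\paragraph{Second step: the resampled array.} The {\it record} of a step with phase $\phi$ and weight $w$ consists of the switch indicator, the integer $\lfloor\phi+w\rfloor$ and, in case of a switch only, the integer $\lfloor w\rfloor$. If step $i$ is not a switch, then $n^i=\lfloor\phi+w\rfloor$. If it is, then $n^i$ equals $\lfloor w^i\rfloor$ plus the value of $\lfloor\phi+w\rfloor-\lfloor w\rfloor$ at the next switch, if there is one.

The probability of a given record is continuous in $(\phi,w)$ wherever $\phi$ and $\phi+w$ are not integers. This is clear if $w\notin\Z$. If $w\in\Z$, it holds because $\lambda$ tends to $0$ from both sides. The functions $\lambda$ and $v$ are continuous at the same points. Thus \eqref{eq:phase} applies to finite products of these functions over consecutive steps.

Run the scheme on the weights $g_t(\xi^i)$, with $\xi\sim\bP_t$ and an independent uniform initial phase. The sequence of particles, phases and records is stationary. By Poincar\'e recurrence, every switch is a.s.\ followed by another one, so the $n^i$ are well defined and stationary. The martingale property gives $\E[n^1]=1$. By recurrence again, $\sum_in^i=\infty$ a.s.\ on $\{n^1>0\}$. Let $\zeta$ be the list in which each $\xi^i$ is repeated $n^i$ times, and define the probability $\hat\bP_t$ by
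\begin{equation}\label{eq:hatPpiv}
\int H(\xi^{1:r})\,d\hat\bP_t=\E\sum_{a=1}^{n^1}H(\zeta^{a:r}).
\end{equation}

Let $0\le H\le1$, and let $\mathbf o$ be a list of $D$ consecutive records. Suppose that $\mathbf o$ determines enough offspring numbers to fill every window of length $r$ starting at a copy of the first particle. Then let $H_{\mathbf o}(x^1,\dots,x^D)$ be the sum of $H$ over these windows. Otherwise let $H_{\mathbf o}=0$. Given $\F_t$, the records are independent. So \eqref{eq:phase} and Chebyshev's inequality show that
\[
\frac1N\sum_{i\le\alpha N}H_{\mathbf o}(X^{i:D})\,\one\{\text{steps $i,\dots,i+D-1$ have records }\mathbf o\}
\]
converges in probability to $\alpha$ times the corresponding expectation in the stationary run.

Sum over finitely many $\mathbf o$, exhaust the possible lists, and let $D\to\infty$. The limits increase to $\alpha$ times \eqref{eq:hatPpiv}. Moreover $C^i=\sum_{j\le i}n^j$ satisfies $|C^i-S^i|\le1$, so that $C^{\lfloor\alpha N\rfloor}=\alpha N+o_\PP(N)$. This gives the lower bound for $N^{-1}\sum_{m\le\alpha N}H(\hat X^{m:r})$, and $1-H$ gives the upper bound. Hence $(\hat X^i)_i$ has local limit $\hat\bP_t$, which closes the induction.

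\paragraph{Third step: the resampling error.} Let $z_{(i)}$ be the state after step $i$, and redefine
\[
\mathsf R_t^N(f)(\alpha)=\frac1{\sqrt N}\sum_jf(X^j)\big(z^j_{(\lfloor\alpha N\rfloor)}-w^j\big).
\]
Given $\F_t$, this is a martingale along the steps. Let $\lambda^i$ and $v^i$ be the values of $\lambda$ and $v$ at step $i$, and let $p(i)$ be the last switch before $i$. If there is none, then $v^i=0$. The predictable bracket is
\[
\frac1N\sum_{i\le\alpha N}v^i\big(f(X^i)-f(X^{p(i)})\big)^2 .
\]

Let $f$ be bounded. For fixed $d$, the terms with $i-p(i)=d$ contribute $\alpha$ times the $d$-th term of \eqref{eq:sigmapiv} in the limit, again by \eqref{eq:phase} and Chebyshev's inequality. At most $N/D$ switches $i$ satisfy $i-p(i)>D$. As $v^i\le\lambda^i$, the terms with $i-p(i)>D$ have total conditional expectation at most $4\|f\|_\infty^2/D$. So the bracket converges to $\alpha\sigma_t^2(f)$, and Theorem \ref{thm:mart} applies.

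For any $f$, each step changes two coordinates of $z$ by opposite amounts. Therefore
\[
\E\big[\mathsf R_t^N(f)(1)^2\,\big|\,\F_t\big]\le\frac2N\sum_jf(X^j)^2\Var(n^j\,|\,\F_t)\le\frac2N\sum_jw^jf(X^j)^2 .
\]
It follows that $\sigma_t^2(f)\le2\hat\eta_t(f^2)$ for bounded $f$, and for all $f$ by Fatou's lemma. The first step of the proof of Theorem \ref{thm:clt} now goes through. For several test functions, the finite-dimensional limits follow from the Cram\'er--Wold device and the martingale central limit theorem.

\paragraph{Fourth step: conclusion.} Let $\hat h\in L^2(\hat\eta_t)$ be centered, with $g_t\hat h\in\cL_t$. The function $J(m)=N^{-1/2}\sum_{l\le m}\hat h(\hat X^l)$ is affine between $C^{i-1}$ and $C^i$. If $\eta_t^N(g_t)>0$ and $p$ is pending after step $i$, then
\[
J(C^i)=\frac{\G_t^N(g_t\hat h)(i/N)}{\eta_t^N(g_t)}+\mathsf R_t^N(\hat h)(i/N)+\frac{\hat h(X^p)\,(n^p-z^p_{(i)})}{\sqrt N},
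\]
the last term being absent for the dummy coordinate.

This last term is uniformly $o_\PP(1)$. Indeed, it is at most $A/\sqrt N$ in absolute value when $|\hat h(X^p)|\le A$. For the other particles, Doob's inequality gives $\E[\max_i(n^j-z^j_{(i)})^2\,|\,\F_t]\le16w^j$. The conditional second moment of their largest contribution is thus at most
\[
\frac{16}N\sum_jw^j\hat h(X^j)^2\one_{|\hat h(X^j)|>A}\toP16\,\hat\eta_t\big(\hat h^2\one_{|\hat h|>A}\big),
\]
which is small for large $A$.

Since $\max_i|C^i-i|=o_\PP(N)$, the equicontinuity argument used for \eqref{eq:decomp} gives, uniformly in $\alpha$,
\[
J(\lfloor\alpha N\rfloor)=\G_t^N(g_t\hat h)(\alpha)+\mathsf R_t^N(\hat h)(\alpha)+o_\PP(1).
\]
So \eqref{eq:decomp} holds by induction. The rest of the proofs of Theorem \ref{thm:clt} and Corollary \ref{coro:ci} is unchanged.

\section{Additional result: a prescribed label with lattice weights}\label{app:counter}

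Let $g_0$ take the values $0$ and $2$ with equal probabilities, and let $N$ be even. Write $N/2+a$ and $N/2+a'$ for the sums of $g_0(X_0^i)$ over the two halves of the population. When some particle survives,
\[
S_0^{N/2}=\frac N2+\frac{a-a'}2-\frac{a^2-a'^2}{2(N+a+a')}.
\]
The first two terms are integers. Modulo one, $S_0^{N/2}$ therefore converges in law to $(Z'^2-Z^2)/4$, with $Z$ and $Z'$ independent standard Gaussian variables. Since
\[
\E\big[e\big((Z'^2-Z^2)/4\big)\big]=(1+\pi^2)^{-1/2}\ne0,
\]
the limit is not uniform. The non-lattice assumption thus cannot be dropped from Corollary \ref{coro:fixed}. Theorem \ref{thm:local} escapes this obstruction because it only involves almost every pair of labels.

\end{document}
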